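\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,microtype,enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\Spec}{\operatorname{Spec}}
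\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\ev}{\operatorname{ev}}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt,topsep=5pt}
\title{On $\A^1$-connected subvarieties through the points of a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $D$ be a simple normal crossings divisor on a smooth variety $X$, and let $C\not\subset D$ be a complete curve on which $\bigwedge^pT_X(-\log D)$ is ample. We prove that a general point of $C$ lies on an $\A^1$-connected subvariety of $X\setminus D$ of codimension less than $p$. The characteristic is arbitrary, and $X$ need not be complete or quasi-projective. For complex projective $X$, the case $p=\dim X$ is the log bend and break theorem of Chen--Tseng. The codimension bound is optimal for every splitting type.

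The result extends to distributions in characteristic zero. On a projective variety, we also obtain an asymptotically optimal bound for the degree of the connecting curves in terms of the dimension of their family.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

The ground field $\Bbbk$ is algebraically closed and, unless we say otherwise, of arbitrary characteristic. Varieties are integral and separated. They are not assumed complete or quasi-projective.

Throughout, $X$ is a smooth variety of dimension $n$, and $D=\sum_iD_i$ is a reduced simple normal crossings (SNC) divisor, possibly empty. We put $U=X\setminus D$. We fix a morphism
\[
 f:B\longrightarrow X
\]
from a smooth projective connected curve whose image $C$ is not contained in $D$.

\subsection{Higher-dimensional log bend and break}

Chen and Tseng \cite[Theorem~1.1]{CT1} proved the log bend and break conjecture of Keel--McKernan \cite[Conjecture~1.11]{KM}: if $X$ is complex projective and $(K_X+D)\cdot C<0$, then a general point of $C$ lies in the image of a nonconstant morphism $\A^1\to U$. Their hypothesis says that the top exterior power of $f^*T_X(-\log D)$ is ample. We determine what follows from the ampleness of an arbitrary exterior power.

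For a morphism of varieties $\gamma:\Xi\times\A^1\to Z$, write $\gamma_\xi=\gamma(\xi,\cdot)$ and
\[
 \ev_m:\Xi\times\A^m\longrightarrow Z^m,\qquad
 (\xi,t_1,\ldots,t_m)\longmapsto(\gamma_\xi(t_1),\ldots,\gamma_\xi(t_m)).
\]
The variety $Z$ is \emph{$\A^1$-connected} if $\ev_2$ is dominant for some $\gamma$. Thus two general points must lie on a single affine line; a chain of lines is not enough. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $1\leq p\leq n$, and suppose that
\[
 \textstyle\bigwedge^p f^*T_X(-\log D)\quad\text{is ample.}
\]
Then every point $x$ of a dense open subset $C^\circ\subset C\setminus D$ lies on an $\A^1$-connected closed subvariety $Z\subset U$ with
\begin{equation}\label{eq:main}
 \dim Z\geq n-p+1.
\end{equation}
The affine lines connecting general points of $Z$ can be chosen to pass through $x$.
\end{theorem}

For $p=n$, this gives log bend and break in every characteristic and without projectivity. For $p=1$, it says that a single curve on which $T_X(-\log D)$ is ample makes $U$ itself $\A^1$-connected. In particular, a smooth projective variety of any characteristic is rationally connected, and not only rationally chain connected, if its tangent bundle is ample on one curve.

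In characteristic zero, the hypothesis means that the $p$ smallest Harder--Narasimhan slopes of $f^*T_X(-\log D)$, counted with multiplicity, have positive sum. One might hope to replace the right-hand side of \eqref{eq:main} by the number of positive slopes. In fact, no list of slopes allows any improvement.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $\mu_1\geq\cdots\geq\mu_n$ be integers with positive sum, and let $p\geq1$ be the least integer with $\mu_{n-p+1}+\cdots+\mu_n>0$. There are $(X,D)$ and $f:\PP^1\to X$ as above such that
\[
 f^*T_X(-\log D)\simeq\cO(\mu_1)\oplus\cdots\oplus\cO(\mu_n),
\]
and every $\A^1$-connected subvariety of $U$ through a general point of $C$ has dimension at most $n-p+1$. In characteristic zero, $X$ can be taken projective.
\end{theorem}

We compare Theorem~\ref{thm:main} with earlier work. For projective $X$ and $D=\emptyset$, the case $p=n$ is the theorem of Miyaoka--Mori \cite{MM}, whose optimal degree bound is due to Jovinelly--Lehmann--Riedl \cite{JLR1}. If moreover $\Bbbk=\C$, the case $p=1$ is contained in the theorem of Bogomolov--McQuillan \cite{BM}; see also \cite{KST}. Gounelas \cite{Gou} began the study of that case in positive characteristic. For complex projective $X$ and $D=\emptyset$, and for a curve through a \emph{very general} point of $X$, all values of $p$ can be treated by applying \cite{GHS} and \cite{BDPP} to the maximal rationally connected fibration. That argument says nothing about an arbitrary curve, or about a variety that is not uniruled. To our knowledge, the range $1<p<n$ of Theorem~\ref{thm:main} is new even for complex projective varieties without boundary.

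In the open setting, Chen--Tseng \cite{CT2} state the case $p=n$ for complete curves in complex quasi-projective manifolds, and apply it to Campana orbifolds. Xu \cite{Xu} applies log bend and break to the smooth loci of klt Fano varieties. The connectedness theorems of these two papers assume global positivity of the anticanonical class.

\subsection{Distributions and degrees}

We deduce Theorem~\ref{thm:main} from the following statement, by taking $\cF=T_X(-\log D)$ and $m=2$. The subbundle $\cF$ need not be involutive.

\begin{theorem}\label{thm:general}
Let $\cF\subset T_X(-\log D)$ be a subbundle of rank $r$. In positive characteristic, assume that $\cF=T_X(-\log D)$. Suppose that $\bigwedge^pf^*\cF$ is ample for some $1\leq p\leq r$, and put $\delta=\deg f^*\cF>0$. Fix $m\geq2$.

For every $x$ in a dense open subset of $C\setminus D$, there are a closed subvariety $Z\subset U$, a variety $\Xi$ of dimension at least $m$, and a morphism $\gamma:\Xi\times\A^1\to Z$ such that:
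\begin{enumerate}
\item the maps $\gamma_\xi$ are pairwise distinct, are tangent to $\cF$, and send $0$ to $x$;
\item $\ev_m:\Xi\times\A^m\to Z^m$ is dominant;
\item $\dim(T_zZ\cap\cF_z)\geq r-p+1$ for general $z\in Z$.
\end{enumerate}
If $X$ is projective, and a nef line bundle $L$ and a number $\varepsilon>0$ are given, one can also arrange that the extensions $\overline\gamma_\xi:\PP^1\to X$ satisfy
\begin{equation}\label{eq:ratio}
 \deg\overline\gamma_\xi^*L\leq\Bigl(\frac{\deg f^*L}{\delta}+\varepsilon\Bigr)\dim\Xi.
\end{equation}
\end{theorem}

The coefficient $\deg f^*L/\delta$ cannot be lowered. For a line in $\PP^n$, with $D$ a hyperplane and $L=\cO(1)$, it equals $1/n$, while the based polynomial maps of degree at most $d$ depend on $nd$ parameters. For $D=\emptyset$, large families of rational curves were obtained from dominant families of curves of higher genus in \cite{JLR2}, by a different method.

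The bound \eqref{eq:ratio} strengthens \cite[Theorem~1.1]{CT1} under its original hypothesis.

\begin{corollary}\label{cor:numerical}
Let $X$ be complex projective, let $L$ be an ample line bundle, and suppose that $(K_X+D)\cdot C<0$. A general point of $C$ lies on a positive-dimensional $\A^1$-connected closed subvariety $Z\subset U$ with
\[
 \dim Z+1\geq\frac{-(K_X+D)\cdot C}{L\cdot C}.
\]
\end{corollary}

This is sharp for a line in the product of a projective space and an abelian variety. The case $p=1$ of Theorem~\ref{thm:general} gives a logarithmic version of \cite{BM} and an algebraic analogue of the Chow--Rashevskii theorem.

\begin{corollary}\label{cor:distribution}
Let $\Bbbk=\C$, and let $\cF\subset T_X(-\log D)$ be a nonzero subbundle with $f^*\cF$ ample.
\begin{enumerate}
\item If $\cF$ is involutive, the leaf of $\cF|_U$ through a general point of $C$ is an $\A^1$-connected closed subvariety of $U$.
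\item If $\cF$ and its iterated brackets span $T_U$ at a general point of $C$, then two general points of $U$ lie on an affine line tangent to $\cF$.
\end{enumerate}
\end{corollary}

\begin{remark}
We bound the degree of the connecting curves only relative to $\dim\Xi$. We do not obtain an absolute bound of Miyaoka--Mori type for them. In positive characteristic, we do not assert that $\ev_m$ is separable.
\end{remark}

\subsection{The method}

We use the weighted jet spaces of Guo--Xie \cite{GX} and the smooth family by which Chen--Tseng \cite{CT1} encode the boundary. Those papers extract one negative curve from the jet space. We extract a subvariety of large dimension and keep track of its height.

\smallskip
\noindent{\it From the jet space to a subvariety with no small sections}

To each subvariety $V$ of the projectivized space of $k$-jets we attach a number $\sigma(V)$, which is minus a normalized height. For the whole space it equals $\delta h_k$, where $h_k=\sum_{q=1}^k1/q$. We cut by small sections for as long as possible, as in Zhang's theorem on successive minima \cite{Zh}. Given $\delta'<\delta$, we reach a subvariety of dimension $v$ with no small sections, for which $\sigma(V)-\delta'h_v$ is arbitrarily large.

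\smallskip
\noindent{\it From jets to affine lines}

The high-order coefficients of the jets in $V$ would be small sections, so they vanish and the jets are polynomial curves. If a general one of these curves met the boundary, the product of the reciprocals of the parameters at which it did so would also be a small section. Thus $V$ parametrizes affine lines in $U$. This replaces the ruled-surface argument of \cite{CT1}.

\smallskip
\noindent{\it From heights to dimensions}

After a bounded number of incidence conditions, the lines sweep out an $\A^1$-connected subvariety $Z$. Their $l$-jets then depend on at most $l\dim Z+O(1)$ parameters. A count of standard monomials converts this into an upper bound for $\sigma(V)$ involving only the $\dim Z$ largest slopes. Comparing the two bounds for $\sigma(V)$ gives \eqref{eq:main}.

\smallskip
Part 1, consisting of Sections~\ref{sec:jets}--\ref{sec:count}, proves Theorem~\ref{thm:general}. Part 2 proves the two corollaries and Theorem~\ref{thm:sharp}.

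\part{Existence of $\A^1$-connected subvarieties}

\section{Weighted jets of a directed family}\label{sec:jets}

Put $K=\Bbbk(B)$. A \emph{directed family} $(W,s,\cF)$ consists of a variety $W$ with a smooth morphism $w:W\to B$, a section $s$, and a subbundle $\cF\subset T_{W/B}$ of rank $r\geq1$. In positive characteristic we require $\cF=T_{W/B}$. We write $\cF^\perp\subset\Omega_{W/B}$ for the annihilator of $\cF$, and put
\[
 E=s^*\cF,\qquad\delta=\deg E.
\]

\subsection{Coordinates}\label{sec:coordinates}

Fix $k\geq1$. For an affine $B$-scheme $\Spec R$, consider the $B$-morphisms $j:\Spec R[t]/(t^{k+1})\to W$ which reduce to $s$ modulo $t$ and satisfy
\[
 \langle j^*\omega,\partial_t\rangle\equiv0\pmod{t^k}
\]
for all local sections $\omega$ of $\cF^\perp$. These are the based $k$-jets tangent to $\cF$; compare \cite{Dem}.

A \emph{chart} at $b\in B$ is a tuple of functions $z_1,\ldots,z_r$ near $s(b)$ which vanish on $s$ and whose differentials give a local basis of $E^*$. Complete it to relative \'etale coordinates $z_1,\ldots,z_n$ vanishing on $s$. A based jet is then the same as a tuple $z_i(t)=\sum_{q=1}^kx_{iq}t^q$, $1\le i\le n$. Near $s(b)$, the bundle $\cF^\perp$ has a basis $dz_l-\sum_{i\leq r}a_{li}dz_i$, $l>r$. The tangency conditions take the form
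\[
 qx_{lq}=q\sum_{i\leq r}(s^*a_{li})x_{iq}+(\text{a polynomial in the coefficients of order}<q).
\]
They occur only in characteristic zero, where they determine the $x_{lq}$ with $l>r$ recursively. Hence the jets tangent to $\cF$ are represented by $\Spec_B\cA$, where locally
\[
 \cA=\cO_B[x_{iq}:1\leq i\leq r,\ 1\leq q\leq k].
\]
Rescaling $t$ gives a grading $\cA=\bigoplus_\ell\cA_\ell$ in which $x_{iq}$ has weight $q$. If $g$ is a function near $s(b)$ and $dg|_E=\sum_{i\le r}c_i\,dz_i|_E$, Taylor expansion shows that the coefficient of $t^q$ in $g$ along the universal jet is
\begin{equation}\label{eq:triangular}
 g_q=\sum_{i\leq r}c_ix_{iq}+(\text{a polynomial in the variables of weight}<q),\qquad q\geq1.
\end{equation}

\subsection{Heights of subvarieties}

Let $\pi:Y=\Proj_B\cA\to B$. This is a projective variety of dimension $rk$. Choose $M$ divisible by $1,\ldots,k$ such that $\bigoplus_\ell\cA_{\ell M}$ is generated by $\cA_M$. Then $\cO_Y(M)$ is a relatively very ample line bundle. Let $H=c_1(\cO_Y(M))/M$, and let $F$ be the class of a fiber of $\pi$.

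A closed subvariety $V\subset Y$ is \emph{horizontal} if it dominates $B$. For such a $V$, of dimension $v\geq1$, put
\[
 d(V)=H^{v-1}\cdot F\cdot V>0,\qquad\sigma(V)=-\frac{H^v\cdot V}{d(V)}.
\]
Let $\cR=\bigoplus_\ell\cR_\ell$ be the quotient of $\cA$ by the homogeneous prime ideal sheaf of $V$. Each $\cR_\ell$ is torsion free, hence a vector bundle. The affine cone $\widehat V=\Spec\cR_K$ is an integral $K$-scheme of dimension $v$.

For large $\ell$ divisible by $M$, we have $\cR_\ell=\pi_*\cO_V(\ell)$, and the higher direct images vanish. Riemann--Roch on $B$, with asymptotic Riemann--Roch on $V$ and its generic fiber, gives
\[
 \rk\cR_\ell=\frac{d(V)}{(v-1)!}\ell^{v-1}+o(\ell^{v-1}),\qquad
 \deg\cR_\ell=\frac{H^v\cdot V}{v!}\ell^v+o(\ell^v).
\]
Therefore, with $\ell$ running through the multiples of $M$,
\begin{equation}\label{eq:limit}
 \sigma(V)=-\lim_{\ell\to\infty}\frac{v\deg\cR_\ell}{\ell\rk\cR_\ell}.
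\end{equation}

Fix a complete flag of subbundles
\begin{equation}\label{eq:flag}
 0=\cG_0\subset\cG_1\subset\cdots\subset\cG_r=E^*,\qquad\lambda_i=-\deg(\cG_i/\cG_{i-1}).
\end{equation}
Thus $\sum_i\lambda_i=\delta$. A chart is \emph{adapted} if $dz_1,\ldots,dz_i$ give a basis of $\cG_i$ for each $i$. Adapted charts exist at every point of $B$. The following lemma is a form of the computation of Chow weights by initial ideals; compare \cite{Mum}. Its last assertion is the intersection formula of \cite{GX} and \cite{CT1}.

\begin{lemma}[Monomial estimate]\label{lem:monomial}
Fix an adapted chart over a dense open subset of $B$, and let $V\subset Y$ be horizontal of dimension $v$. There is a set $S$ of $v$ pairs $(i,q)$ such that the $x_{iq}$, $(i,q)\in S$, are algebraically independent over $K$ in $\cR_K$, and
\[
 \sigma(V)\leq\sum_{(i,q)\in S}\frac{\lambda_i}{q}.
\]
Moreover, $\sigma(Y)=\delta h_k$.
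\end{lemma}

\begin{proof}
\noindent\emph{A filtration by monomials.}
Declare $x_{iq}>x_{i'q'}$ if $q>q'$, or if $q=q'$ and $i>i'$, and order the monomials lexicographically. By \eqref{eq:triangular}, a change of adapted chart replaces each variable by a unit multiple of itself plus a polynomial in smaller variables. It therefore replaces each monomial $x^\alpha$ by a unit multiple of itself plus smaller monomials. Consequently, the monomials of weight $\ell$ that are at most $x^\alpha$ span a subbundle of $\cA_\ell$ defined over all of $B$. In the resulting filtration, the graded piece of index $\alpha$ is the line bundle $\bigotimes_{i,q}(\cG_i/\cG_{i-1})^{\otimes\alpha_{iq}}$. Its degree is $-\lambda(\alpha)$, where
\[
 \lambda(\alpha)=\sum_{i,q}\alpha_{iq}\lambda_i.
\]

Give $\cR_\ell$ the image filtration. Its graded piece of index $\alpha$ is a quotient of this line bundle. Call $x^\alpha$ \emph{standard} if it does not lie in the initial ideal of $\ker(\cA_K\to\cR_K)$. If $x^\alpha$ is standard, the quotient has rank one, so it is the whole line bundle. Otherwise it is a torsion sheaf and has nonnegative degree. Thus $\rk\cR_\ell$ is the number of standard monomials of weight $\ell$, and
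\begin{equation}\label{eq:standard}
 -\deg\cR_\ell\leq\sum_{x^\alpha\text{ standard of weight }\ell}\lambda(\alpha).
\end{equation}

\noindent\emph{Averaging.}
Let $N$ exceed all exponents in the minimal generators of the initial ideal. Whether $x^\alpha$ is standard depends only on the numbers $\min(\alpha_{iq},N)$. Hence the standard monomials form finitely many disjoint classes of the form
\[
 x^\beta\cdot\{\text{monomials in the }x_{iq},\ (i,q)\in S\}.
\]
Divisors of standard monomials are standard. So, for each class, all monomials in the variables indexed by $S$ are standard, and these variables are algebraically independent in $\cR_K$. In particular, $\#S\leq v$.

The classes with $\#S<v$ contain $o(\ell^{v-1})$ monomials of weight $\ell$, each with $\lambda(\alpha)=O(\ell)$. They do not affect \eqref{eq:limit}, and at least one class has $\#S=v$. Consider such a class. Its exponent vectors of weight $\ell$, if there are any, are the points of a translate of a fixed lattice of rank $v-1$ in a simplex. The vertices of this simplex are at bounded distance from the points $(\ell/q)\mathbf e_{iq}$, $(i,q)\in S$, where $\mathbf e_{iq}$ is a coordinate vector. Up to $o(\ell)$, the mean of these lattice points is the barycenter. The mean of $\lambda(\alpha)$ over them is therefore
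\[
 \frac{\ell}{v}\sum_{(i,q)\in S}\frac{\lambda_i}{q}+o(\ell).
\]
Choose a class with $\#S=v$ for which this sum is largest, and apply \eqref{eq:limit} and \eqref{eq:standard}.

For $V=Y$, all monomials are standard, \eqref{eq:standard} is an equality, and $S$ consists of all pairs. This gives $\sigma(Y)=\delta h_k$.
\end{proof}

\subsection{Cutting by small sections}

\begin{definition}
A horizontal subvariety $V$ \emph{can be cut at cost $\tau$} if there are a positive multiple $\ell$ of $M$ and a line bundle $A$ on $B$ with $\deg A\leq\tau\ell$, such that $\cO_Y(\ell)\otimes\pi^*A$ has a nonzero section on the normalization of $V$.
\end{definition}

\begin{lemma}\label{lem:cut}
Suppose that $V$ has dimension $v$ and can be cut at cost $\tau$. If $v=1$, then $\sigma(V)\leq\tau$. If $v\geq2$, there is a horizontal $V'\subset V$ of dimension $v-1$ with $\sigma(V')\geq\sigma(V)-\tau$.
\end{lemma}

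\begin{proof}
Put $\tau_0=\deg A/\ell\leq\tau$. Pushing forward the divisor of the section gives a numerical equivalence
\[
 (H+\tau_0F)\cdot V\equiv\sum_jc_jV_j+V_0,
\]
where $c_j>0$, the $V_j$ are horizontal, and $V_0$ is an effective cycle supported in fibers. Since $H$ is relatively ample, intersecting with $H^{v-1}$ gives
\[
 (\tau_0-\sigma(V))\,d(V)\geq-\sum_jc_j\,d(V_j)\,\sigma(V_j).
\]
If $v=1$, the sum is empty. If $v\geq2$, intersecting with $H^{v-2}\cdot F$ gives $d(V)=\sum_jc_jd(V_j)$. A weighted average of the $\sigma(V_j)$ is then at least $\sigma(V)-\tau_0$.
\end{proof}

\begin{proposition}[A subvariety with no small sections]\label{prop:select}
Let $0<\delta'<\delta$ and $c>0$, and put
\[
 \beta_k=(\delta-\delta')h_k-rc-\delta'\log r.
\]
If $\beta_k>0$, there is a horizontal $V\subset Y$, of some dimension $v$, which cannot be cut at cost $\max(c/k,\delta'/v)$ and satisfies
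\begin{equation}\label{eq:lower}
 \sigma(V)\geq\delta'h_v+\beta_k.
\end{equation}
\end{proposition}

\begin{proof}
Put $\tau_j=\max(c/k,\delta'/j)$. Since $h_{rk}\leq h_k+\log r$, we have
\[
 \beta_k+\sum_{j=1}^{rk}\tau_j\leq\beta_k+rc+\delta'(h_k+\log r)=\sigma(Y).
\]
So there are horizontal subvarieties with $\sigma(V)\geq\beta_k+\sum_{j=1}^{\dim V}\tau_j$. Choose one of least dimension $v$. It satisfies \eqref{eq:lower}. If it could be cut at cost $\tau_v$, Lemma~\ref{lem:cut} would contradict minimality when $v\geq2$, and the inequality $\beta_k>0$ when $v=1$.
\end{proof}

\section{A quasi-affine family encoding the divisor}\label{sec:family}

\subsection{The boundary}

The following construction is that of \cite[Section~3]{CT1}, with the affine cone omitted. We need the whole relative tangent bundle, and not only its determinant.

\begin{lemma}\label{lem:W}
There are a variety $W$, a smooth morphism $w:W\to B$ with a section $s$, and a morphism $\phi:W\to X$ with $\phi s=f$, having the following properties. Over $B^\circ=B\setminus f^{-1}D$, the map $(\phi,w)$ is an isomorphism onto $U\times B^\circ$. The resulting identification of $T_{W/B}$ with $\phi^*T_X(-\log D)$ extends to an isomorphism on all of $W$.
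\end{lemma}

\begin{proof}
Let $d_i$ be the canonical section of $\cO_X(D_i)$. Let $W\to X\times B$ parametrize tuples of isomorphisms from the pullback of $\cO_X(D_i)$ to the pullback of $f^*\cO_X(D_i)$ which carry $d_i$ to $f^*d_i$. This scheme is affine and of finite type over $X\times B$. The identity isomorphisms over the graph of $f$ define $s$. Over $B^\circ$, such a tuple exists exactly over $U$, and it is unique there.

Work locally on $X\times B$, trivialize the line bundles, and write $f^*d_i$ as a function $b_i$ on $B$. Choose \'etale coordinates $z_1,\ldots,z_n$ on $X$ such that, after renumbering, $d_i=z_i$ for $i\leq l$ and $d_i=1$ for $i>l$. Write the $i$-th isomorphism as a unit $e_i$. For $i>l$, the equation $e_i=b_i$ determines $e_i$ and imposes an open condition on $B$. The other equations are $z_i=b_i/e_i$, $i\leq l$. Thus
\[
 e_1,\ldots,e_l,z_{l+1},\ldots,z_n
\]
are \'etale coordinates for $W$ over $B$. In particular, $w$ is smooth. Its generic fiber is $U_K$, so $W$ is integral. Over $B^\circ$ we have $dz_i/z_i=-de_i/e_i$ in $\Omega_{W/B}$. Hence a local basis of $\phi^*\Omega_X(\log D)$ corresponds to a local basis of $\Omega_{W/B}$.
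\end{proof}

\subsection{An immersion into a vector bundle}

In place of a projective embedding, we use the known fact that a smooth variety has a quasi-affine torus torsor; see \cite{Hau}. We need a version that preserves the section.

\begin{lemma}\label{lem:torsor}
Let $w:W\to B$ be a smooth morphism from a variety, with a section $s$, and let $\cM_0$ be a line bundle on $W$. There are a torsor $\widetilde W\to W$ under a split torus, a lift $\widetilde s$ of $s$, and an immersion $\widetilde W\to\Tot(A^{\oplus N})$ over $B$, where $A$ is an ample line bundle on $B$. The pullbacks of $\cM_0$ and $w^*s^*\cM_0$ to $\widetilde W$ are isomorphic.
\end{lemma}

\begin{proof}
Cover $W$ by nonempty affine open subsets $W_1,\ldots,W_l$. As $W$ is separated, each $W\setminus W_j$ has pure codimension one \cite[IV, 21.12.7]{EGA}. As $W$ is smooth, $W_j$ is the nonvanishing locus of a section $\eta_j$ of a line bundle $\cM_j$. Let $\widetilde W$ be the fiber product over $W$ of the torsors
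\[
 \Isom(\cM_j,w^*s^*\cM_j),\qquad0\leq j\leq l.
\]
The identity isomorphisms define $\widetilde s$.

Let $B_0\subset B$ be an affine open subset on which all $s^*\cM_j$ are trivial. The $\eta_j$ become functions on $\widetilde W_{B_0}$, whose nonvanishing loci are affine and form a cover. The $\eta_j$, together with numerators of generators for the coordinate rings of these loci, give an immersion of $\widetilde W_{B_0}$ into an affine space over $B_0$. Finitely many such $B_0$ cover $B$. Hence a sufficiently large coherent subsheaf $\mathcal E$ of the direct image of $\cO_{\widetilde W}$ gives an immersion $\widetilde W\to\Spec_B\Sym\mathcal E$. It remains to write $\mathcal E$ as a quotient of $(A^{-1})^{\oplus N}$ with $A$ ample.
\end{proof}

\subsection{Choice of the flag}

\begin{lemma}\label{lem:flag}
Let $E$ be a bundle of rank $r$ on $B$ with $\bigwedge^pE$ ample, where $1\le p\le r$. After a finite cover of $B$, there is a flag \eqref{eq:flag} such that any $p$ of the numbers $\lambda_1,\ldots,\lambda_r$ have positive sum.
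\end{lemma}

\begin{proof}
In this proof, covers are smooth projective connected curves finite over $B$, and degrees on a cover are divided by its degree over $B$. For a bundle $Q$ on a cover, let $\nu(Q)$ be the infimum of the degrees of the quotient line bundles of its pullbacks to further covers. This is the nef threshold of the tautological class on $\PP(Q)$ with respect to the normalized fiber class. It is finite, and it is positive when $Q$ is ample. Nef classes have nonnegative top self-intersection, so $\nu(Q)\leq\deg Q/\rk Q$.

Put $\theta=\nu(\bigwedge^pE)>0$ and fix $0<\eta<\theta/(2pr)$. Starting from $E_0=E$ and passing to successive covers, choose subbundles $E_i\subset E_{i-1}$ of corank one with
\[
 \lambda_i:=\deg(E_{i-1}/E_i)<\nu(E_{i-1})+\eta.
\]
For $i<r$ we have
\[
 \lambda_i-\eta<\nu(E_{i-1})\leq\nu(E_{i-1}/E_{i+1})\leq\tfrac12(\lambda_i+\lambda_{i+1}),
\]
so $\lambda_{i+1}>\lambda_i-2\eta$. The line bundle $\det(E/E_p)$ is a quotient of $\bigwedge^pE$, so $\lambda_1+\cdots+\lambda_p\geq\theta$. It follows that, for $i_1<\cdots<i_p$,
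\[
 \sum_{j=1}^p\lambda_{i_j}\geq\sum_{j=1}^p(\lambda_j-2r\eta)\geq\theta-2pr\eta>0.
\]
Take $\cG_i=(E/E_i)^*$.
\end{proof}

\section{From finite jets to affine lines}\label{sec:lines}

In this section, $(W,s,\cF)$ is a directed family with an immersion over $B$
\[
 (y_1,\ldots,y_N):W\longrightarrow\Tot(A_1\oplus\cdots\oplus A_N),
\]
where the $A_j$ are line bundles of degrees $a_j>0$. Let $\overline W$ be the closure of $W$, and put $\partial W=\overline W\setminus W$. Trivializing the $A_j$ over $K$, we regard $\overline W_K$ as a closed subscheme of $\A^N_K$.

Since $W_K$ is open in the affine scheme $\overline W_K$, the bundle $\cF^\perp$ is generated on $W_K$ by the restrictions of finitely many polynomial $1$-forms $\omega=\sum_jg_jdy_j$. Choose $\Delta\geq1$ larger than the degrees of all these $g_j$, and at least as large as the degrees of a set of generators for the ideal of $\overline W_K$. Put
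\begin{equation}\label{eq:c}
 c=\Delta\max_ja_j.
\end{equation}
This constant does not depend on $k$.

\begin{proposition}\label{prop:lines}
Let $\tau\geq c/k$, and let $V\subset Y$ be a horizontal subvariety that cannot be cut at cost $\tau$. There are a dense open subset $\widehat V^\circ\subset\widehat V$ and a morphism
\[
 P:\widehat V^\circ\times\A^1\longrightarrow W_K
\]
such that, for every geometric point $\xi$ of $\widehat V^\circ$, the map $P_\xi$ is tangent to $\cF$, its $k$-jet at $0$ is $\xi$, and $\deg_ty_j(P_\xi(t))<a_j/\tau$ for all $j$.
\end{proposition}

\begin{proof}
\noindent\emph{Exact equations.}
This step is a family version of the polynomial realization in \cite{GX}. Along the universal jet over $\Spec_B\cR$, the coordinate $y_j$ has an expansion
\[
 P_j(t)=s^*y_j+\sum_{q=1}^kP_{jq}t^q,\qquad P_{jq}\in H^0(B,\cR_q\otimes A_j).
\]
We regard these expansions as polynomials, and put $P=(P_1,\ldots,P_N)$. If $P_{jq}\neq0$, then $P_{jq}^M$ is a nonzero section of $\cO_V(qM)\otimes\pi^*A_j^M$, since $\cR$ is a sheaf of domains. The hypothesis on $V$ then forces $a_j/q>\tau$. Hence
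\[
 \deg_tP_j<a_j/\tau\leq k/\Delta.
\]
For each chosen equation $G$ of $\overline W_K$, the polynomial $G(P(t))$ has degree less than $k$ and vanishes modulo $t^{k+1}$. For each chosen form $\omega$, the polynomial $\sum_jg_j(P(t))P_j'(t)$ has degree less than $k$ and vanishes modulo $t^k$. All these polynomials are therefore zero. Thus $P$ defines a morphism $\widehat V\times\A^1\to\overline W_K$ with the required jets and degrees. It is tangent to $\cF$ wherever it takes values in $W_K$.

\noindent\emph{The polynomial of boundary parameters.}
Let $\mathbb L$ be the fraction field of $\cR_K$. Consider the ideal of $\mathbb L[t]$ generated by the $G(P(t))$, where $G$ runs through the ideal of $(\partial W)_K$ in $\A^N_K$. Let $g(t)$ generate it.

For each closed point $b\in B$, we have $s(b)\notin\partial W$. After trivializing the $A_j$ at $b$, we can therefore find $G_b\in\cO_{B,b}[y_1,\ldots,y_N]$ vanishing on $\partial W$ with $s^*G_b=1$. Then
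\begin{equation}\label{eq:unit}
 G_b(P(t))\in1+t\,\cR_b[t],\qquad g(t)\mid G_b(P(t))\ \text{ in }\mathbb L[t],
\end{equation}
where $\cR_b\subset\mathbb L$ is the stalk of $\cR$ at $b$. In particular, $g(0)\neq0$, and we normalize $g$ by $g(0)=1$.

We claim that $g=1$. Suppose that $g$ has degree $u>0$, and let $g_u$ be its leading coefficient. By \eqref{eq:unit}, the reciprocals of the roots of $g$ satisfy a monic equation over $\cR_b$. Their product is $\pm g_u$. Hence $g_u$ is integral over $\cR_b$ for every $b$.

The grading gives an action of $\Bbbk^\times$ on $\mathbb L$ by $K$-automorphisms. An element $\zeta$ carries $P(t)$ to $P(\zeta t)$. By uniqueness of the normalized generator, it carries $g(t)$ to $g(\zeta t)$, and so $g_u$ to $\zeta^ug_u$. The ideal of denominators of $g_u$ in $\cR_K$ is thus invariant, and it is homogeneous because $\Bbbk$ is infinite. It follows that $g_u$ is a quotient of homogeneous elements whose weights differ by $u$. So $g_u^M$ is a nonzero rational section of $\cO_V(uM)$.

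Over $\Spec\cO_{B,b}$, the variety $V$ is covered by the spectra of the rings $\cR_b[\varphi^{-1}]_0$, with $0\ne\varphi\in(\cR_M)_b$. On such a chart our section is represented by $g_u^M/\varphi^u$. This element has weight zero and is integral over $\cR_b[\varphi^{-1}]$. Taking the weight-zero part of an integral equation shows that it is integral over $\cR_b[\varphi^{-1}]_0$. The section is therefore regular on the normalization of $V$. Thus $V$ can be cut at cost $0$, and so at cost $\tau$, a contradiction.

\noindent\emph{Conclusion.}
Since $g=1$, the image of $P^{-1}(\partial W)$ in $\widehat V$ is a constructible set that omits the generic point. Take $\widehat V^\circ$ to be the complement of its closure.
\end{proof}

\section{The dimension count}\label{sec:count}

\subsection{A connecting subfamily}

The next lemma holds over any algebraically closed field. It is essential that its error term does not depend on the family or on $k$.

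\begin{lemma}\label{lem:connect}
Let $U$ be a smooth variety of dimension $n$, and let $\cF\subset T_U$ be a subbundle, equal to $T_U$ in positive characteristic. Let $\gamma:\Xi_0\times\A^1\to U$ be a family of maps tangent to $\cF$, parametrized by a variety $\Xi_0$. Let $j_l$ be the morphism from $\Xi_0$ to the jet scheme $J_l(U)$ which sends $\xi$ to the $l$-jet of $\gamma_\xi$ at $0$.

Given $k,m\geq1$, there is a locally closed subvariety $\Xi\subset\Xi_0$ of codimension at most $(m-1)n^2$ with the following properties. Let $Z$ be the closure of $\gamma(\Xi\times\A^1)$, and let $e=\dim(T_zZ\cap\cF_z)$ for general $z\in Z$. Then $\ev_m:\Xi\times\A^m\to Z^m$ is dominant, and
\begin{equation}\label{eq:profile}
 \dim j_l(\Xi_0)\leq el+mn^2\qquad\text{for }1\leq l\leq k.
\end{equation}
\end{lemma}

\begin{proof}
After shrinking $\Xi_0$, we may assume that for each $l\leq k$ all nonempty fibers of $j_l$ have dimension $\dim\Xi_0-\dim j_l(\Xi_0)$.

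\noindent\emph{Incidence conditions.}
Start with $\Xi=\Xi_0$ and the variety $Z$ that it sweeps out. Suppose that $\ev_m$ is not dominant onto $Z^m$. Since $\ev_1$ is dominant, there is $i<m$ such that $\ev_i$ is dominant but the image of $\ev_{i+1}$ lies in a proper closed subset $Q\subset Z^{i+1}$. Choose a general point $(\xi,t_1,\ldots,t_i)\in\Xi\times\A^i$, with image $(z_1,\ldots,z_i)\in Z^i$. The fiber of $Q$ over this image is a proper closed subset of $Z$. It contains the image of $\gamma_{\xi'}$ for every $\xi'$ in
\[
 \{\xi'\in\Xi:\gamma_{\xi'}(t_1)=z_1,\ \ldots,\ \gamma_{\xi'}(t_i)=z_i\}.
\]
Replace $\Xi$ by an irreducible component of this nonempty set. As $U$ is smooth, $\dim\Xi$ drops by at most $in\leq(m-1)n$, while $\dim Z$ drops by at least one. After at most $n$ repetitions, $\ev_m$ is dominant.

\noindent\emph{Jets at a moving point.}
The variety $Z$ may be singular at $\gamma_\xi(0)$, so we move the base point. Consider
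\[
 \Psi:\Xi\times\A^1\longrightarrow J_l(U)\times\A^1,\qquad
 (\xi,t_0)\longmapsto\bigl(\gamma_\xi(t_0+t)\bmod t^{l+1},\ t_0\bigr).
\]
Let $Z^\circ\subset Z$ be a smooth dense open subset on which $T_Z\cap\cF$ is a subbundle of rank $e$. By the local calculation in Section~\ref{sec:coordinates}, the $l$-jets of $Z^\circ$ tangent to this subbundle form a space of dimension $\dim Z+el$. On the dense open subset $\gamma^{-1}(Z^\circ)$ of $\Xi\times\A^1$, the first component of $\Psi$ takes values in that space. The image of $\Psi$ therefore has dimension at most $n+el+1$, and every nonempty fiber of $\Psi$ has dimension at least $\dim\Xi-n-el$. The fibers with $t_0=0$ are contained in fibers of $j_l$. Hence
\[
 \dim\Xi-n-el\leq\dim\Xi_0-\dim j_l(\Xi_0).
\]
Since $(m-1)n^2+n\leq mn^2$, this proves \eqref{eq:profile}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

The proof has five steps. When \eqref{eq:ratio} is not required, all references to $L$ should be omitted, and one takes $\cM_0=\cO_W$.

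\smallskip
\noindent\emph{Step 1: the constants.}
Replacing $B$ by a finite cover changes neither $C$ nor $\deg f^*L/\delta$. We may thus assume that $E=f^*\cF$ has a flag as in Lemma~\ref{lem:flag}. Adding a small rational ample class to $L$ and taking a multiple, we may also assume that $L$ is very ample. Put $a=\deg f^*L$. It is positive, because $\delta>0$ makes $f$ nonconstant.

Put $e_0=r-p$. Let $\Sigma$ be the sum of the $e_0$ largest of the numbers $\lambda_1,\ldots,\lambda_r$, and let $\lambda$ be the largest of the remaining $p$ numbers. These $p$ numbers have positive sum, so
\[
 \lambda>0,\qquad0\leq\Sigma<\delta,\qquad\sum_{i=1}^r\max(\lambda_i-\lambda,0)=\Sigma-e_0\lambda.
\]
Put $\kappa=mn^2$, and choose $\delta'$ with
\begin{equation}\label{eq:deltaprime}
 \Sigma<\delta'<\delta,\qquad a/\delta'<a/\delta+\varepsilon.
\end{equation}

\noindent\emph{Step 2: a family of affine lines.}
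Take $W$ from Lemma~\ref{lem:W}, and regard $\phi^*\cF$ as a subbundle of $T_{W/B}$. Apply Lemma~\ref{lem:torsor} with $\cM_0=\phi^*L$. On $\widetilde W$, a basis of $H^0(X,L)$ gives sections of the pullback of $f^*L$. We append these sections to the coordinates of the immersion.

Let $\widetilde\cF\subset T_{\widetilde W/B}$ be the inverse image of $\phi^*\cF$, and put $\widetilde E=\widetilde s^{\,*}\widetilde\cF$. The bundle $\widetilde E^*$ contains $E^*$ with trivial quotient. So $\deg\widetilde E=\delta$, and our flag extends to $\widetilde E^*$ with $\lambda_i=0$ for $i>r$. Choose an adapted chart over a dense open subset of $B$ in which $z_1,\ldots,z_r$ are pulled back from $W$.

Apply Proposition~\ref{prop:select} to $(\widetilde W,\widetilde s,\widetilde\cF)$, with $c$ given by \eqref{eq:c} and $k$ large. We obtain $V$, of dimension $v$. The numbers $\beta_k$ tend to infinity, and \eqref{eq:lower} and Lemma~\ref{lem:monomial} give
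\[
 \beta_k\leq\sigma(V)\leq v\max_i\lambda_i.
\]
Hence $v$ also tends to infinity. Using \eqref{eq:deltaprime}, we fix $k$ so large that
\begin{equation}\label{eq:largek}
 \beta_k>\lambda\kappa,\qquad v\geq\kappa+m,\qquad
 \frac{av}{\delta'}\leq\Bigl(\frac a\delta+\varepsilon\Bigr)(v-\kappa).
\end{equation}

Proposition~\ref{prop:lines}, with $\tau=\max(c/k,\delta'/v)$, gives $P:\widehat V^\circ\times\A^1\to\widetilde W_K$. Let $\overline K$ be an algebraic closure of $K$, and let $\Xi_0$ be a reduced irreducible component of $\widehat V^\circ_{\overline K}$. It has dimension $v$. Composing $P$ with the torsor projection gives
\[
 \gamma:\Xi_0\times\A^1\longrightarrow W_{\overline K}=U_{\overline K}.
\]
The maps $\gamma_\xi$ are tangent to $\cF$ and send $0$ to the $\overline K$-point defined by $f$. They are pairwise distinct. Indeed, if $\gamma_\xi=\gamma_{\xi'}$, then $P_\xi$ and $P_{\xi'}$ differ by a morphism from $\A^1$ to a torus. This morphism is constant, and its value at $0$ is the identity. So $P_\xi=P_{\xi'}$, and taking $k$-jets gives $\xi=\xi'$.

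Lemma~\ref{lem:connect}, applied over $\overline K$, now gives $\Xi$, $Z$ and $e$. The map $\ev_m$ is dominant, and $\dim\Xi\geq v-\kappa\geq m$.

\smallskip
\noindent\emph{Step 3: the inequality $e\geq r-p+1$.}
Suppose that $e\leq e_0$. Let $S$ be the set given by Lemma~\ref{lem:monomial}, and put $S'=\{(i,q)\in S:i\leq r\}$. The variables indexed by $S$ remain algebraically independent on $\Xi_0$, because $\Xi_0$ dominates $\widehat V$ and $\overline K$ is algebraic over $K$. For $i\leq r$, the function $x_{iq}$ is the coefficient of $t^q$ in $z_i(\gamma_\xi(t))$. It therefore factors through $j_l$ when $q\leq l$. By \eqref{eq:profile},
\[
 \#\{(i,q)\in S':q\leq l\}\leq e_0l+\kappa\qquad\text{for }1\leq l\leq k.
\]
List the weights of the elements of $S'$ as $q_1\leq q_2\leq\cdots$. Then $j\leq e_0q_j+\kappa$, so $1/q_j\leq e_0/(j-\kappa)$ for every index $j>\kappa$. As $\#S'\leq v$, we get
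\[
 \sum_{(i,q)\in S'}\frac1q\leq\kappa+e_0h_v.
\]
For each fixed $i$, the sum of $1/q$ over the pairs $(i,q)\in S'$ is at most $h_v$. Since $\lambda_i=0$ for $i>r$, Lemma~\ref{lem:monomial} yields
\begin{align*}
 \sigma(V)&\leq\sum_{(i,q)\in S'}\frac{\max(\lambda_i-\lambda,0)}{q}+\lambda\sum_{(i,q)\in S'}\frac1q\\
 &\leq(\Sigma-e_0\lambda)h_v+\lambda(\kappa+e_0h_v)
 =\Sigma h_v+\lambda\kappa.
\end{align*}
But $\Sigma<\delta'$ and $\lambda\kappa<\beta_k$, so this contradicts \eqref{eq:lower}.

\smallskip
\noindent\emph{Step 4: the degree.}
By Proposition~\ref{prop:lines}, the appended coordinates express $\gamma_\xi$, in the embedding defined by $L$, by polynomials of degree less than $a/\tau\leq av/\delta'$. This number therefore bounds $\deg\overline\gamma_\xi^*L$. Inequality \eqref{eq:ratio} follows from \eqref{eq:largek} and $\dim\Xi\geq v-\kappa$.

\smallskip
\noindent\emph{Step 5: specialization.}
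We have proved the assertions over $\overline K$. The data $\Xi$, $Z$ and $\gamma$ are defined over a finite extension of $K$. They extend over a dense open subset of a smooth projective curve $B'$ finite over $B$, and so do the polynomials of Step~4. Geometric integrality and the dimensions of the fibers of $\Xi$ and $Z$ are constructible conditions on $B'$, as are (i)--(iii); see \cite[IV, \S9]{EGA}. The assertions thus hold outside a finite subset of $B'$. Removing the image of this subset from $C\setminus D$ gives the required open set.\qed

\part{Consequences and optimality}

\section{Proofs of the corollaries}\label{sec:corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:numerical}]
Put $a=\deg f^*L$ and $\delta=-\deg f^*(K_X+D)$. Choose $\varepsilon>0$ and $m\geq2$ with $(n+1)\varepsilon+n/m<1/\delta$. Apply Theorem~\ref{thm:general} with $\cF=T_X(-\log D)$ and $p=n$, and put $d=\dim Z\geq1$.

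Let $Z'$ be a projective resolution of the closure of $Z$ in $X$. After shrinking $\Xi$, the maps $\overline\gamma_\xi$ lift to a dominant family of distinct maps $\PP^1\to Z'$. A general member $g$ is free \cite[II.3.10]{Kol}, so
\[
 \dim\Xi\leq h^0(g^*T_{Z'})=-\deg g^*K_{Z'}+d.
\]
By Kawamata--Viehweg vanishing, $h^0(Z',K_{Z'}+jL)$ is a polynomial of degree $d$ in $j$ for $j\geq1$. It is therefore nonzero for some $1\le j\leq d+1$. Since the family is dominant, we get $-\deg g^*K_{Z'}\leq(d+1)\deg g^*L$. Now use \eqref{eq:ratio} and divide by $\dim\Xi\geq m$:
\[
 1\leq(d+1)\Bigl(\frac a\delta+\varepsilon\Bigr)+\frac nm<\frac{(d+1)a+1}{\delta}.
\]
As $a$ and $\delta$ are integers, $(d+1)a\geq\delta$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:distribution}]
Apply Theorem~\ref{thm:general} with $p=1$ and $m=2$ at a general point $x\in C$. By (iii), $\cF_z\subset T_zZ$ for general $z\in Z$. The ideal of $Z$ is therefore stable under the local sections of $\cF$, and hence under their brackets.

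In case (ii), the ideal of $Z$ in $\cO_{U,x}$ is proper and stable under all derivations. Differentiating a nonzero element of least order would give a contradiction. So the ideal is zero, and $Z=U$.

In case (i), the curves $\gamma_\xi$ lie in the leaf through $x$ and cover a dense Zariski open subset of $Z$. A leaf is a countable union of submanifolds of dimension $r$, so $\dim Z=r$. In a foliation chart, the invariant set $Z$ is the product of a plaque and an analytic subset of the transversal, which must have dimension zero. Thus $Z$ is a union of leaves, each open in $Z$. Since $Z$ is connected, it is a single leaf.
\end{proof}

\section{Examples with prescribed splitting type}\label{sec:sharp}

We use one observation repeatedly: an invertible function on an $\A^1$-connected variety is constant, because it is constant on each affine line.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
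\noindent\emph{Reduction to nonpositive degree.}
Put $d=n-p+1$. By minimality of $p$, we have $\mu_{d+1}+\cdots+\mu_n\leq0$ and $\mu_d>0$. It suffices to construct an SNC pair $(X',D')$ and a map $f':\PP^1\to X'$, with image not contained in $D'$, such that
\begin{equation}\label{eq:split}
 f'^*T_{X'}(-\log D')\simeq\bigoplus_{i>d}\cO(\mu_i),
\end{equation}
and such that $f'(t)$, for general $t$, lies on no positive-dimensional $\A^1$-connected subvariety of $U'=X'\setminus D'$. Indeed, we then take the product of $(X',D')$ with $d$ copies of $(\PP^1,\infty)$, and put $f(t)=(t^{\mu_1},\ldots,t^{\mu_d},f'(t))$. An $\A^1$-connected subvariety through a general $f(t)$ projects to a point of $U'$, so it lies in a fiber $\A^d$.

Put $I=\{i>d:\mu_i>0\}$ and $J=\{j>d:\mu_j\leq0\}$. If $I$ is empty, take a product of copies of $(\PP^1,\{0,1,\infty\})$, indexed by $J$, with maps of degrees $-\mu_j$. From now on, assume that $I$ is nonempty.

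\noindent\emph{The pair.}
Since $\sum_{i\in I}\mu_i\leq-\sum_{j\in J}\mu_j$, we can choose finite sets $\Theta^+\subset\Theta\subset\Bbbk$ and maps
\[
 \iota:\Theta\to I,\qquad\jmath:\Theta\to J
\]
such that each $i\in I$ has exactly $\mu_i$ preimages in $\Theta^+$, and each $j\in J$ has exactly $-\mu_j$ preimages in $\Theta$. Choose a nonconstant polynomial $\psi$ whose values on $\Theta$ are distinct and nonzero, and whose derivative vanishes on $\Theta$.

Let $Q=(\PP^1)^{I\sqcup J}$, with coordinates $u_i,y_j$ and toric boundary $\partial Q$. Define $g:\PP^1\to Q$ by
\[
 u_i=\prod_{\iota(b)=i}(t-b),\qquad y_j=\psi(t).
\]
For $b\in\Theta$, put
\[
 N_b=\{u_{\iota(b)}=0,\ y_{\jmath(b)}=\psi(b)\}\subset Q.
\]
As a set, $g^{-1}(N_b)=\{b\}$. Hence $g$ avoids the pairwise intersections of the $N_b$. Remove these intersections from $Q$, and blow up the remaining disjoint smooth centers $N_b$. Call the result $X'$, and let $f'$ be the lift of $g$. Let $D'$ be the sum of the strict transform of $\partial Q$ and the exceptional divisors over those $N_b$ with $b\notin\Theta^+$. This is an SNC divisor.

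\noindent\emph{The splitting type.}
Away from $\Theta$, the bundle $f'^*\Omega_{X'}(\log D')$ has the basis $du_i/u_i$, $dy_j/y_j$. Fix $b\in\Theta$ and write $u=u_{\iota(b)}$, $y=y_{\jmath(b)}$. Along $g$, the function $u$ has order one at $b$, and $y-\psi(b)$ has order at least two. So $f'(b)$ lies in the chart
\[
 y-\psi(b)=uv,
\]
and $v/u$ is regular along $f'$ at $b$. Near $f'(b)$, the exceptional divisor is $\{u=0\}$, the strict transform of $\partial Q$ is absent, and all toric coordinates other than $u$ are units. We have
\[
 \frac{dy}{u}=dv+\frac vu\,du.
\]
A basis of $f'^*\Omega_{X'}(\log D')$ at $b$ is therefore obtained from the toric basis as follows. Divide $dy/y$ by $t-b$ and, if $b\in\Theta^+$, multiply $du/u$ by $t-b$. Consequently, this bundle is the direct sum of line bundles of degrees $-\mu_i$, $i\in I$, and $-\mu_j$, $j\in J$. This proves \eqref{eq:split}.

\noindent\emph{Absence of $\A^1$-connected subvarieties.}
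The $y_j$ are invertible functions on $U'$, so they are constant on any $\A^1$-connected subvariety. For general $t$, we have $\psi(t)\notin\psi(\Theta)\cup\{0\}$. The fiber of $(y_j)_{j\in J}$ in $U'$ through $f'(t)$ is then $\Gm^I$, whose only $\A^1$-connected subvarieties are points.

Finally, $X'$ is quasi-projective. In characteristic zero, log resolution gives a smooth projective compactification of $X'$ in which the complement of $U'$ is an SNC divisor. Passing to it changes neither $U'$ nor a neighborhood of the curve.
\end{proof}

\begin{remark}[The exceptional points]
One cannot take $C^\circ=C\setminus D$ in Theorem~\ref{thm:main}. Let $B$ be an elliptic curve, and let $C\subset B\times\PP^1$ be the graph of a nonconstant map. Blow up two points of one fiber $\{b\}\times\PP^1$ that do not lie on $C$, and let $D$ be the exceptional divisor. Then $(K_X+D)\cdot C<0$. Every $\A^1$-connected subvariety of $U$ lies in a fiber over $B$, and the fiber over $b$ is $\Gm$. Hence the point of $C$ over $b$ lies on no such subvariety of positive dimension.
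\end{remark}

\end{document}
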